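\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\def\Pr{{\sf P}}
\def\E{{\sf E}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\inj{{\rm inj}}
\def\ex{{\rm ex}}
\def\DD{{\cal D}}
\def\FF{{\cal F}}
\def\PP{{\cal P}}

\title{Contiguity of randomly grown regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Pegging is a rule for growing a $d$-regular graph, in which every new
node is inserted into a few randomly chosen edges. Gao and Wormald
conjectured that the resulting graphs are contiguous with uniformly
random $d$-regular graphs. We prove this for every $d\ge3$ and every
starting graph, and we find the limit of the likelihood ratio of the
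two models. It follows that with high probability the grown graph is
Hamiltonian and almost Ramanujan, and that in the limit it retains no
information about the starting graph. The proof combines the
expectations of small subgraph counts with an exchange of the order in
which the last nodes and edges were inserted.
\end{abstract}

\section{Introduction}

Uniformly random regular graphs make excellent networks, but an actual
network has to admit its members one at a time, with little rewiring.
In the peer-to-peer network of Bourassa and Holt \cite{BH}, a newcomer
breaks a few random links and attaches itself to their ends. Gao and
Wormald \cite{GW1} abstracted this rule under the name {\it pegging}.
They showed that the numbers of short cycles are asymptotically
independent Poisson variables (see \cite{GW2} for the rate), and
conjectured that the model is {\it contiguous} with the uniform one:
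the same graph properties hold with probability tending to $1$ in
both. Some consequences of the conjecture have been proved directly.
Gao \cite{Gao} obtained $d$-connectivity for even degree $d$, and
Gerke, Steger and Wormald \cite{GSW} obtained logarithmic diameter.
Such conjectures can fail, however. For the $d$-process, which adds
edges instead of nodes, Harangi and M\'arton \cite{HM} have recently
disproved contiguity for $d\ge31$ (see \cite{MSW} for irregular
degrees).

Here we prove the conjecture of Gao and Wormald for all $d\ge3$ and
all starting graphs. As far as we know, neither of its two directions
was available for any $d$. Our main result, Theorem \ref{THM:MAIN},
says more: the likelihood ratio of the two models is approximated in
$L_2$ by an explicit function of the numbers of short cycles.

The idea comes from the work of Borgs, Chayes, Lov\'asz, S\'os and
Vesztergombi \cite{BCLSV} on randomly grown dense graphs. They observe
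that all insertion orders of a preferential attachment graph are
equally likely, so that the insertions can be permuted, and they then
identify the limit from expected subgraph counts. Pegging has this
symmetry only up to a factor $1+O(1/n)$ per step, and these factors
accumulate to a power of $n$. We therefore permute only the most
recent insertions. This averages the likelihood ratio over a random
switching, and the gain outweighs the error on everything that is not
accounted for by small subgraphs.

\section{Preliminaries}

Throughout, $d\ge3$ is fixed, $dn$ is even, $N=dn$, and $n$ is
sufficiently large. Implied constants may depend on $d$ and on the
fixed graphs and integers under discussion, but not on $n$. The
numbers of nodes and edges of a multigraph $H$ are $v(H)$ and $e(H)$,
and its {\it excess} is $\ex(H)=e(H)-v(H)$.

\subsection{Random regular graphs and pairings}

Let $R_n$ be a uniformly random simple $d$-regular graph on
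$[n]=\{1,\dots,n\}$. A sequence of random graphs $G_n$ is {\it
contiguous} with $R_n$ if, for every sequence of isomorphism invariant
properties $\PP_n$,
\[
\Pr(G_n\in\PP_n)\to1 \quad\Longleftrightarrow\quad \Pr(R_n\in\PP_n)\to1.
\]
(Equivalently, one may allow arbitrary properties and label the nodes
of $G_n$ at random.)

The elements of $[n]\times[d]$ are called {\it points}, and the point
$(i,j)$ belongs to node $i$. A {\it pairing} is a partition of the $N$
points into pairs. The set $\Omega_n$ of pairings has
$1\cdot3\cdots(N-1)$ elements. We give it the uniform probability
measure, and write $\langle f,g\rangle$ and $\|f\|$ for the inner
product and norm of $L_2(\Omega_n)$. Viewing its pairs as edges, a
pairing $\omega$ represents a $d$-regular multigraph on $[n]$.
Conditioned on being simple, this multigraph is distributed as $R_n$.

Let $X_H$ denote the number of subgraphs isomorphic to $H$, with
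$X_\emptyset=1$. Let $X_i$ be the number of cycles of length $i$; so
$X_1$ counts loops and $X_2$ counts couples of parallel edges. Any $j$
given disjoint pairs belong to a random pairing with probability
$1/((N-1)(N-3)\cdots(N-2j+1))$, and hence
\begin{equation}\label{EQ:FIRST}
\E X_H(\omega)=O(n^{-\ex(H)}).
\end{equation}
Let $Z_1,Z_2,\dots$ be independent Poisson variables with means
$\lambda_i=(d-1)^i/(2i)$.

\begin{theorem}\label{THM:POISSON}
For every fixed $k$, the vector $(X_1,\dots,X_k)$ of a random pairing
tends to $(Z_1,\dots,Z_k)$ in distribution. This remains true if a
fixed even number of points are deleted before the pairing is chosen.
\end{theorem}

This is a special case of a theorem of Bollob\'as \cite{Bol} on
bounded degree sequences.

Consider the group generated by the permutations of the nodes and the
permutations of the points within each node. A function on $\Omega_n$
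is {\it invariant} if it is constant on the orbits of this group. Two
pairings (or two sets of disjoint pairs) are in the same orbit exactly
when they represent isomorphic multigraphs. So an invariant function
can be evaluated on any $d$-regular graph with $n$ nodes.

\subsection{Functions of low degree}

Let $V_k\subseteq L_2(\Omega_n)$ be spanned by the indicators of the
events $\pi\subseteq\omega$, where $\pi$ is a set of at most $k$
disjoint pairs. Let $\Pi_k$ be the orthogonal projection onto $V_k$.
Every permutation of the points preserves $V_k$, so $\Pi_k$ maps
invariant functions to invariant functions.

Let $\FF_k$ be the finite set of isomorphism types of multigraphs with
at most $k$ edges and all degrees between $2$ and $d$, including the
empty graph. From $2\,\ex(F)=\sum_x(\deg(x)-2)$ we see that members of
$\FF_k$ have nonnegative excess, that those of excess $0$ are disjoint
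unions of cycles, and that $\ex(F)\le\ex(H)$ if $F,H\in\FF_k$ and
$F\subseteq H$.

\begin{lemma}\label{LEM:EXPAND}
Fix $k$. Every invariant $f\in V_k$ with $\|f\|\le1$ can be written as
\[
f=\sum_{F\in\FF_k}u_FX_F,\qquad\text{where}\quad |u_F|=O(n^{\ex(F)/2})
\]
uniformly in $f$.
\end{lemma}

\begin{proof}
Averaging over the group shows that $f$ is a linear combination of
functions $X_H$ with $e(H)\le k$ and all degrees of $H$ at most $d$.
Let $\inj(H)$ be the number of ways to map the nodes of $H$
injectively to nodes and its half-edges injectively to points,
preserving incidence and taking edges to pairs of $\omega$. This is a
positive constant multiple of $X_H$. If $x$ is an isolated node, then
$\inj(H)=(n-v(H)+1)\,\inj(H-x)$. If $x$ has degree $1$ and neighbor
$z$, then
\[
\bigl(d-\deg_{H-x}(z)\bigr)\,\inj(H-x)=\inj(H)+\sum_{y\ne x}\inj(H_{x=y}),
\]
where $H_{x=y}$ is obtained by identifying $x$ with $y$. Indeed, the
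left side counts embeddings of $H-x$ together with an unused point at
the image of $z$, and the right side sorts them by the node containing
the partner of this point. By induction on $v(H)$, every $X_H$ under
consideration is in the span of the $X_F$ with $F\in\FF_k$. Fix a
representation $f=\sum_Fu_FX_F$.

\begin{claim}
Let $H\in\FF_k$. With probability at least a positive constant times
$n^{-\ex(H)}$, a random pairing has a copy of $H$ that contains all
of its subgraphs belonging to $\FF_k$.
\end{claim}

There are at least $\binom n{v(H)}$ sets $\pi$ of disjoint pairs that
represent $H$, and each is contained in $\omega$ with probability at
least $N^{-e(H)}$. Condition on $\pi\subseteq\omega$. By Theorem
\ref{THM:POISSON}, with probability bounded away from $0$ the
multigraph $\omega\setminus\pi$ has no cycle of length at most $k$.
The expected number of its paths of length at most $k$ joining two
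distinct nodes of $\pi$ is $O(1/n)$. Suppose there are no such cycles
or paths. If a subgraph $F\in\FF_k$ had edges outside $\pi$, these
would form a forest whose leaves are all nodes of $\pi$, which is
impossible. So $\pi$ is a copy as required. A pairing has at most one
such copy, and the Claim follows by summing over $\pi$.

On the event in the Claim, $f$ has the constant value
$\sum_Fu_FX_F(H)$. Since $\|f\|\le1$, this value is
$O(n^{\ex(H)/2})$. The term $F=H$ is $u_H$, and the other nonzero
terms come from proper subgraphs of $H$, whose excess is at most
$\ex(H)$. Induction on $e(H)$ completes the proof.
\end{proof}

\subsection{Switchings}

For two distinct pairs $\alpha,\alpha'\in\omega$, let
$\bar f(\omega;\alpha,\alpha')$ be the average of $f$ over the three
pairings that contain $\omega\setminus\{\alpha,\alpha'\}$. Let
$Sf(\omega)$ be the mean of this quantity over all choices of
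$\alpha,\alpha'$, and put $\DD(f)=\langle f,(I-S)f\rangle$. If
$\omega,\alpha,\alpha'$ are uniformly random, then $\bar f$ is the
conditional expectation of $f(\omega)$ given
$\omega\setminus\{\alpha,\alpha'\}$. Hence
\begin{equation}\label{EQ:BAR}
\E\,\bar f(\omega;\alpha,\alpha')^2=\langle f,Sf\rangle=\|f\|^2-\DD(f),
\end{equation}
and in particular $0\le\DD(f)\le\|f\|^2$.

\begin{lemma}\label{LEM:SWITCH}
For every $f\in L_2(\Omega_n)$ and $1\le k<N$,
\[
\DD(f)\ge\frac{2k}{3N}\bigl(\|f\|^2-\|\Pi_kf\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $T$ be the average of the $\binom N2$ transpositions of points,
acting on $L_2(\Omega_n)$. With probability $1/(N-1)$ a random
transposition fixes $\omega$. Otherwise it selects two random pairs
and replaces them by one of the other two pairings of their points,
each equally likely. Thus $I-S=\frac23\frac{N-1}{N-2}(I-T)$. The
operator $I-T$ is positive semidefinite and preserves $V_k$ and
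$V_k^\perp$. So it is enough to show that the eigenvalues of $T$ on
$V_k^\perp$ are at most $1-k/N$.

We use two standard facts about the irreducible representation of the
symmetric group indexed by a partition $\nu=(\nu_1\ge\nu_2\ge\dots)$
of $N$. By the formula of Frobenius (see \cite{DS}), $T$ acts on it as
the scalar
\[
\binom N2^{-1}\sum_i\sum_{j=1}^{\nu_i}(j-i)\le\frac{\nu_1-1}{N-1}.
\]
By the branching rule \cite{Sag}, if $\nu_1\ge N-k$, then it contains
a nonzero vector fixed by all permutations that fix $k$ given points.
A function on $\Omega_n$ with the latter property depends only on the
pairs inside these $k$ points, and so it lies in $V_k$. Hence every
irreducible subrepresentation of $V_k^\perp$ has $\nu_1<N-k$, which
gives the bound.
\end{proof}

The full spectrum of this random walk on pairings was determined by
Diaconis and Holmes \cite{DH}.

\section{Pegging sequences and their likelihood ratios}

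\subsection{Growing regular graphs by pegging}

Put $c=\lfloor d/2\rfloor$. Let $\sigma=1$ if $d$ is even and
$\sigma=2$ if $d$ is odd. A {\it pegging step} adds $\sigma$ nodes to
a simple $d$-regular graph $G$ as follows. Choose a uniformly random
matching $M_1$ with $c$ edges in $G$. If $d$ is odd, also choose a
uniformly random matching $M_2$ with $c$ edges in $E(G)\setminus M_1$.
For each $i\le\sigma$, delete the edges of $M_i$ and join a new node
to their $2c$ ends. If $d$ is odd, join the two new nodes to each
other. The result is again simple and $d$-regular. (The matchings
exist, because a graph with minimum degree at least $2c$ has a path
with $2c$ edges.) The edges of the $M_i$ are called {\it pegged}, and
the two edges replacing a pegged edge are its {\it halves}.

Start with an arbitrary simple $d$-regular graph, the {\it seed}, and
repeat this step. We denote by $G_n$ the graph in the sequence that
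has $n$ nodes.

Let $q=\sigma c$. A {\it list} is a sequence of $q$ distinct edges,
each with an orientation, divided into $\sigma$ consecutive {\it
blocks} of length $c$. It is {\it admissible} if every block is a
matching. The number of all lists is
$N(N-2)\cdots(N-2q+2)=(1+O(1/n))N^q$. Ordering and orienting each
$M_i$ at random, we can regard a pegging step as the choice of an
admissible list.

\begin{lemma}\label{LEM:LIST}
Uniformly over all simple $d$-regular graphs on $n$ nodes, every
admissible list is chosen with probability $(1+O(1/n))N^{-q}$.
\end{lemma}

\begin{proof}
Given the earlier block, if any, each block is uniform among its
possible values. Every entry excludes only $O(1)$ of the $N$ oriented
edges from the later positions, so the number of these values is
$(N-O(1))^c$.
\end{proof}

In particular, any $j$ given edges are all pegged with probability
$O(n^{-j})$. Put $\theta=2c/d$ and $\rho_n=2q/N=\sigma\theta/n$. Let
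$D$ be a set of edges of bounded size. Counting lists in the same way,
we get the following probabilities for the set of pegged edges in $D$:
\begin{equation}\label{EQ:TABLE}
\begin{array}{ll}
\text{empty:}&1-|D|\rho_n+O(n^{-2}),\\[2pt]
\text{one given edge:}&\rho_n+O(n^{-2}),\\[2pt]
\text{two given disjoint edges, in the same block:}
 &4\sigma c(c-1)/N^2+O(n^{-3}),\\[2pt]
\text{two given edges, in different blocks ($d$ odd):}
 &8c^2/N^2+O(n^{-3}).
\end{array}
\end{equation}

From this one can guess the answer. In one step, a given $i$-cycle is
lengthened with probability about $i\rho_n$. We shall see that an
entirely new $i$-cycle ($i\ge3$) appears with probability about
$\beta_i\rho_n$, where $\beta_i=(d-2)(d-1)^{i-1}/2$. In equilibrium,
the mean number $\mu_i$ of $i$-cycles should then satisfy
\begin{equation}\label{EQ:MU}
i\mu_i=(i-1)\mu_{i-1}+\beta_i\quad(i\ge3),\qquad\mu_1=\mu_2=0.
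\end{equation}
We take this as the definition of $\mu_i$, so that
$\mu_i=((d-1)^i-(d-1)^2)/(2i)$ for $i\ge2$. If short cycles are the
only difference between $G_n$ and $R_n$, then the {\it likelihood
ratio}
\[
\Lambda_n(G)=\frac{\Pr(G_n\cong G)}{\Pr(R_n\cong G)}
\]
should be close to a ratio of Poisson probabilities, namely
\[
\Phi_k(G)=\prod_{i=3}^k\bigl(1-(d-1)^{2-i}\bigr)^{X_i(G)}
\exp\Bigl(\frac{(d-1)^2}{2i}\Bigr).
\]
This turns out to be correct.

\begin{theorem}\label{THM:MAIN}
For every $d\ge3$ and every seed, the following hold.

\smallskip

{\rm(a)} $\displaystyle\lim_{k\to\infty}\limsup_{n\to\infty}
\E\bigl(\Lambda_n(R_n)-\Phi_k(R_n)\bigr)^2=0$.

\smallskip

{\rm(b)} $\Lambda_n(R_n)$ is bounded in $L_2$, and tends in
distribution to the almost surely positive random variable
\[
\Phi=\prod_{i=3}^\infty\bigl(1-(d-1)^{2-i}\bigr)^{Z_i}
\exp\Bigl(\frac{(d-1)^2}{2i}\Bigr).
\]

{\rm(c)} The sequence $G_n$ is contiguous with $R_n$.
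\end{theorem}

For the proof we pass to pairings. Let $L_n$ be the density, with
respect to the uniform measure on $\Omega_n$, of a pairing chosen
uniformly from the orbit corresponding to $G_n$. It is nonnegative and
invariant, and
\begin{equation}\label{EQ:L}
\langle L_n,f\rangle=\E f(G_n)\qquad\text{for every invariant $f$}.
\end{equation}
Define
\[
w_k(x)=\prod_{i=1}^k\Bigl(\frac{\mu_i}{\lambda_i}\Bigr)^{x_i}
\exp(\lambda_i-\mu_i),\qquad
A_k=\exp\Bigl(\sum_{i=1}^k\frac{(\lambda_i-\mu_i)^2}{\lambda_i}\Bigr),
\]
where $0^0=1$. Let $Z_1',Z_2',\dots$ be independent Poisson variables
with means $\mu_i$. Then $w_k$ is the density of $(Z_1',\dots,Z_k')$
with respect to $(Z_1,\dots,Z_k)$, and
\begin{equation}\label{EQ:W}
\E w_k(Z')=\E w_k(Z)^2=A_k.
\end{equation}
For $i\ge2$ we have
$(\lambda_i-\mu_i)^2/\lambda_i=(d-1)^{4-i}/(2i)$, so $A_k$ increases
to a finite limit $A$. Our main task is to show that
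$\limsup\|L_n\|^2\le A$.

\subsection{Small subgraphs}

\begin{lemma}\label{LEM:SUB}
For every fixed simple graph $H$, we have $\E X_H(G_n)=O(n^{-\ex(H)})$.
\end{lemma}

\begin{proof}
We use induction on $v=v(H)$, the case $v=0$ being trivial. Put
$e=e(H)$. We may assume that all degrees are at most $d$, so that
$e\le dv/2$.

Consider a copy of $H$ in $G_{n+\sigma}$ containing $a\ge1$ new nodes
and $b$ edges between new nodes; here $b\le a-1$. Each of its edges
between a new and an old node is a half of a unique pegged edge.
Suppose that it contains both halves of $i$ pegged edges, and exactly
one half of $j$ others. Its old nodes and old edges, together with
these $i$ edges, form a subgraph $H'$ of $G_n$ with $v-a$ nodes and
$e-b-i-j$ edges. Given $H'$, there are $O(1)$ choices for the $i+j$
edges, since each has an end in $H'$. They are all pegged with
probability $O(n^{-i-j})$, and then $O(1)$ copies of $H$ arise from
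$H'$. By the induction hypothesis, the expected number of copies with
given $a$ and $b$ is
\begin{equation}\label{EQ:NEW}
O\bigl(n^{(v-a)-(e-b-i-j)}\,n^{-i-j}\bigr)=O\bigl(n^{v-e-(a-b)}\bigr).
\end{equation}
The remaining copies are those copies in $G_n$ that have no pegged
edge. So $x_n=\E X_H(G_n)$ satisfies
\[
x_{n+\sigma}\le\Bigl(1-\frac{\sigma\theta e}n+O(n^{-2})\Bigr)x_n
+O(n^{v-e-1}).
\]
For $z_n=n^{\theta e}x_n$ this reads
$z_{n+\sigma}\le(1+O(n^{-2}))z_n+O(n^{\gamma-1})$, where
$\gamma=v-(1-\theta)e\ge v-e/d>0$. Hence $z_n=O(n^\gamma)$, which is
the assertion.
\end{proof}

The Poisson limit in the next lemma is due to Gao and Wormald
\cite{GW1}. We include a proof in the form that we need.

\begin{lemma}\label{LEM:CYCLES}
Fix $k_1,\dots,k_r\ge3$. The expected number $y_n$ of $r$-tuples of
node-disjoint cycles of lengths $k_1,\dots,k_r$ in $G_n$ tends to
$\mu_{k_1}\cdots\mu_{k_r}$. For every fixed $k$, the vector
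$(X_1(G_n),\dots,X_k(G_n))$ tends to $(Z_1',\dots,Z_k')$ in
distribution.
\end{lemma}

\begin{proof}
We use induction on $\kappa=k_1+\dots+k_r$, starting with the empty
tuple. Let $y_n^{t,-}$ and $y_n^{t,0}$ be the analogous expectations
with $k_t$ decreased by $1$ and with $k_t$ omitted, respectively. (If
$k_t=3$, then $y_n^{t,-}=0$.) All of these are bounded, by Lemma
\ref{LEM:SUB}.

We count the tuples in $G_{n+\sigma}$ that contain a new node. By
\eqref{EQ:NEW}, those with $a-b=2$ contribute $O(n^{-2})$. In any
other tuple, the $a$ new nodes lie consecutively on one cycle, say the
$t$-th, and exactly two edges of this cycle are halves of pegged
edges.

If they are halves of the same edge, then the cycle arises by
subdividing an edge of a $(k_t-1)$-cycle of $G_n$. By
\eqref{EQ:TABLE}, such tuples contribute
$(k_t-1)\rho_ny_n^{t,-}+O(n^{-2})$.

Otherwise, the old part of the cycle and the two pegged edges form a
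trail in $G_n$ with $\ell=k_t+1-a$ edges. If this trail is not a path
disjoint from the other $r-1$ cycles, then its union with them has
nonnegative excess. Since two specified edges of the union must be
pegged, Lemma \ref{LEM:SUB} bounds the contribution of these cases by
$O(n^{-2})$. The expected number of choices of the $r-1$ cycles and a
path of length $\ell$ disjoint from them is
\[
\frac N2(d-1)^{\ell-1}y_n^{t,0}+O(1).
\]
Indeed, there are $N(d-1)^{\ell-1}$ nonbacktracking walks of length
$\ell$, and if such a walk repeats a node or meets the cycles, then
its union with the cycles again has nonnegative excess. A path gives
one new tuple precisely when its two end edges are pegged, in the same
block for $a=1$ and in different blocks for $a=2$, while no other edge
of the path or the cycles is pegged. By \eqref{EQ:TABLE}, up to an
error $O(n^{-2})$ the coefficient of $y_n^{t,0}$ is
\[
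\frac{2c(c-1)}N(d-1)^{k_t-1}\qquad\text{or}\qquad
\frac{4c(c-1)}N(d-1)^{k_t-1}+\frac{4c^2}N(d-1)^{k_t-2},
\]
according as $d$ is even or odd. In both cases it equals
$\beta_{k_t}\rho_n$. Altogether,
\[
y_{n+\sigma}=(1-\kappa\rho_n)y_n+\rho_n\sum_{t=1}^r
\bigl((k_t-1)y_n^{t,-}+\beta_{k_t}y_n^{t,0}\bigr)+O(n^{-2}).
\]
Put $y=\mu_{k_1}\cdots\mu_{k_r}$. By induction and \eqref{EQ:MU}, the
sum tends to $\kappa y$. Thus
$y_{n+\sigma}-y=(1-\kappa\rho_n)(y_n-y)+o(\rho_n)$, and $y_n\to y$
because $\sum\rho_n=\infty$.

Distinct cycles that are not node-disjoint have a union of positive
excess. By Lemma \ref{LEM:SUB}, such tuples contribute $O(1/n)$ to the
joint factorial moments of the $X_i(G_n)$. So these moments tend to
those of the $Z_i'$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{LEM:LOW}
For every fixed $k$, we have $\limsup_{n\to\infty}\|\Pi_kL_n\|^2\le A_k$.
\end{lemma}

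\begin{proof}
The function $\Pi_kL_n$ is invariant and has mean $1$. Put
$f_n=\Pi_kL_n/\|\Pi_kL_n\|$, so that $\|\Pi_kL_n\|=\E f_n(G_n)$ by
\eqref{EQ:L}. Write $f_n=\sum_Fu_{F,n}X_F$ as in Lemma
\ref{LEM:EXPAND}. The coefficients with $\ex(F)=0$ are bounded. Pass
to a subsequence along which the upper limit is attained and each of
these coefficients has a limit $u_F$. Let $j_i(F)$ be the number of
$i$-cycles in $F$, and define the polynomial
\[
p(x)=\sum_{F\in\FF_k:\ \ex(F)=0}u_F\prod_{i=1}^k\binom{x_i}{j_i(F)}.
\]

By \eqref{EQ:FIRST}, with probability $1-O(1/n)$ a random pairing has
no subgraph of positive excess with at most $2k$ edges. In that case
$X_F=0$ for $\ex(F)>0$, and $X_F=\prod_i\binom{X_i}{j_i(F)}$ for
$\ex(F)=0$. So $f_n(\omega)\to p(Z)$ in distribution, and Fatou's
Lemma gives $\E p(Z)^2\le1$.

Now evaluate $f_n$ on $G_n$. The terms in which $F$ is not simple
vanish. By Lemma \ref{LEM:SUB}, a term with $\ex(F)>0$ has expectation
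$O(n^{\ex(F)/2}n^{-\ex(F)})=o(1)$. Lemma \ref{LEM:CYCLES} applies to
the other terms. Since $Z_1'=Z_2'=0$, we get
\[
\E f_n(G_n)\longrightarrow\E p(Z')=\E\bigl(p(Z)w_k(Z)\bigr)\le A_k^{1/2},
\]
by the Cauchy--Schwarz Inequality and \eqref{EQ:W}.
\end{proof}

Low degree projections of likelihood ratios are a familiar tool in the
study of efficient statistical tests; see \cite{KWB}. In general, a
bound on them does not imply contiguity. To control the rest of $L_n$,
we need the symmetry of the growth rule.

\subsection{Exchanging the order of insertion}

The next lemma takes the place of the invariance under reordering in
\cite[Section 3.4]{BCLSV}. For even $d$ we reorder the edges of the
last node, and for odd $d$ we reorder the last four nodes. Put
$m_n=\|L_n\|^2$.

\begin{lemma}\label{LEM:EXCH}
There is a constant $K>0$, depending only on $d$, such that for all
large $n$,
\begin{align*}
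m_{n+1}+\DD(L_n)&\le\Bigl(1+\frac Kn\Bigr)m_n\qquad\text{if $d$ is even},\\
m_{n+4}+\DD(L_{n+4})&\le\Bigl(1+\frac Kn\Bigr)m_n\qquad\text{if $d$ is odd}.
\end{align*}
\end{lemma}

\begin{proof}
Lists make sense for every $\omega\in\Omega_n$: they are sequences of
$q$ distinct pairs of $\omega$, each with an order on its two points.
For a list $s$, admissible or not, define
$\omega+s\in\Omega_{n+\sigma}$ as follows. If $(x,y)$ is the $t$-th
entry of the $i$-th block, remove this pair, and pair $x$ with
$(n+i,2t-1)$ and $y$ with $(n+i,2t)$. If $d$ is odd, also pair
$(n+1,d)$ with $(n+2,d)$. Both $\omega$ and $s$ can be read off from
$\omega+s$.

From now on, $\omega$ is uniform in $\Omega_n$, and $s$ is uniform
among {\it all} its lists. By Lemma \ref{LEM:LIST}, every nonnegative
invariant function $f$ on $\Omega_{n+\sigma}$ satisfies
\begin{equation}\label{EQ:DOM}
\langle L_{n+\sigma},f\rangle\le
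\bigl(1+O(1/n)\bigr)\,\E\bigl(L_n(\omega)f(\omega+s)\bigr).
\end{equation}

\smallskip

{\it Case 1: $d$ is even.} Let $f=L_{n+1}$. The pairing $\omega+s$ is
uniform among those with no loop at node $n+1$, and these form a
fraction $1-O(1/n)$ of $\Omega_{n+1}$. Hence
$\E f(\omega+s)^2\le(1+O(1/n))m_{n+1}$.

Since $c\ge2$, the list has two first entries $\alpha,\alpha'$. A
permutation of the first four points of node $n+1$ preserves both the
distribution of $\omega+s$ and the value of $f$. Its effect on
$\omega$ is to pair the four points of $\alpha\cup\alpha'$ anew, and
each of the three possibilities comes from $8$ of the $24$
permutations. Averaging over them, and then using
$xy\le(x^2+y^2)/2$ and \eqref{EQ:BAR}, we get
\begin{align*}
\E\bigl(L_n(\omega)f(\omega+s)\bigr)
&=\E\bigl(\bar L_n(\omega;\alpha,\alpha')f(\omega+s)\bigr)\\
&\le\tfrac12\bigl(m_n-\DD(L_n)\bigr)+\tfrac12\bigl(1+O(1/n)\bigr)m_{n+1}.
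\end{align*}
The left side of \eqref{EQ:DOM} is $m_{n+1}$, so
\[
m_{n+1}+\DD(L_n)\le m_n+O\bigl((m_n+m_{n+1})/n\bigr).
\]
This implies first that $m_{n+1}=O(m_n)$, and then the assertion.

\smallskip

{\it Case 2: $d$ is odd.} Let $f=L_{n+4}$, let $s'$ be a uniformly
random list of $\omega+s$, and put $\eta=(\omega+s)+s'$. Averaging an
invariant function over all lists gives an invariant function, so we
may apply \eqref{EQ:DOM} twice:
\begin{equation}\label{EQ:DOM2}
m_{n+4}\le\bigl(1+O(1/n)\bigr)\,\E\bigl(L_n(\omega)f(\eta)\bigr).
\end{equation}
There are $(1+O(1/n))N^{2d-2}|\Omega_n|$ equally likely triples
$(\omega,s,s')$, and they give different pairings $\eta$. On the other
hand, $|\Omega_{n+4}|=(1+O(1/n))N^{2d}|\Omega_n|$. Thus, if $\xi$ is
uniform in $\Omega_{n+4}$, then for every $\tau\in\Omega_{n+4}$,
\begin{equation}\label{EQ:ETA}
\Pr(\eta=\tau)\le\bigl(1+O(1/n)\bigr)N^2\,\Pr(\xi=\tau).
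\end{equation}

Let $B$ be the event that $s'$ uses a pair created in the first step.
We have $\Pr(B\mid\omega)=O(1/n)$, so
$\E(L_n(\omega)^2\one_B)=O(m_n/n)$. If $B$ occurs, then the four new
nodes span a connected subgraph of $\eta$. In any $d$-regular
multigraph on $n+4$ nodes, only a fraction $O(n^{-3})$ of the
quadruples of nodes span connected subgraphs. So by \eqref{EQ:ETA} and
the invariance of $f$, we have $\E(f(\eta)^2\one_B)=O(m_{n+4}/n)$.
Consequently,
\begin{equation}\label{EQ:B}
\E\bigl(L_n(\omega)f(\eta)\one_B\bigr)=O\bigl((m_n+m_{n+4})/n\bigr).
\end{equation}

If $B$ does not occur, then $\eta$ contains the pairs
\[
\alpha=\{(n+1,d),(n+2,d)\},\qquad\alpha'=\{(n+3,d),(n+4,d)\}.
\]
Given $\omega$ and the complement $B^c$, the sequence $(s,s')$ is a
uniformly random sequence of $4c$ distinct oriented pairs of $\omega$.
Its distribution is therefore unchanged when we permute its four
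blocks. Up to renaming the four new nodes, such a permutation changes
$\eta$ only by pairing the points of $\alpha\cup\alpha'$ anew, and
again each possibility arises $8$ times. Since $f$ is invariant,
\begin{align}
\E\bigl(L_n(\omega)f(\eta)\one_{B^c}\bigr)
&=\E\bigl(L_n(\omega)\bar f(\eta;\alpha,\alpha')\one_{B^c}\bigr)\nonumber\\
&\le\tfrac12m_n+\tfrac12\bigl(1+O(1/n)\bigr)N^2J,\label{EQ:BC}
\end{align}
where we used \eqref{EQ:ETA}, and
$J=\E\bigl(\bar f(\xi;\alpha,\alpha')^2\,\one_{\alpha,\alpha'\in\xi}\bigr)$.

By invariance, $J$ does not change if $\{\alpha,\alpha'\}$ is replaced
by any other couple of pairs whose points belong to four distinct
nodes. There are $(1+O(1/n))N^4/8$ such couples. By \eqref{EQ:BAR},
the sum of the corresponding expectations over all couples of disjoint
pairs is $\binom{N/2+2d}2(m_{n+4}-\DD(f))$. Hence
\[
N^2J\le\bigl(1+O(1/n)\bigr)\bigl(m_{n+4}-\DD(f)\bigr).
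\]
Together with \eqref{EQ:DOM2}, \eqref{EQ:B} and \eqref{EQ:BC}, this
gives
\[
m_{n+4}+\DD(L_{n+4})\le m_n+O\bigl((m_n+m_{n+4})/n\bigr),
\]
and we finish as in Case 1.
\end{proof}

\subsection{The limit of the likelihood ratio}

The constant $K$ in Lemma \ref{LEM:EXCH} is fixed, while the gain in
Lemma \ref{LEM:SWITCH} grows with $k$. This gives the bound we want.

\begin{lemma}\label{LEM:SECOND}
$\limsup_{n\to\infty}m_n\le A$.
\end{lemma}

\begin{proof}
Let $\eps>0$, and fix $k$ so large that
\[
\frac{2k}{3d}\cdot\frac{\eps}{A+2\eps}\ge3K.
\]
For large $n$, Lemma \ref{LEM:LOW} gives $\|\Pi_kL_n\|^2\le A+\eps$.
Hence by Lemma \ref{LEM:SWITCH},
\begin{equation}\label{EQ:GAIN}
m_n\ge A+2\eps\quad\Longrightarrow\quad
\DD(L_n)\ge\frac{2k}{3dn}(m_n-A-\eps)\ge\frac{3K}nm_n.
\end{equation}
Let $h=1$ for even $d$ and $h=4$ for odd $d$. We claim that for large
$n$,
\begin{equation}\label{EQ:MAX}
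m_{n+h}\le\max\Bigl\{\Bigl(1-\frac Kn\Bigr)m_n,\ A+3\eps\Bigr\}.
\end{equation}
Suppose that $m_{n+h}>A+3\eps$. If $d$ is even, then Lemma
\ref{LEM:EXCH} shows that $m_n\ge A+2\eps$, and with \eqref{EQ:GAIN}
it gives $m_{n+1}\le(1-2K/n)m_n$. If $d$ is odd, then we apply
\eqref{EQ:GAIN} at $n+4$, and get
\[
\Bigl(1+\frac{3K}{n+4}\Bigr)m_{n+4}\le\Bigl(1+\frac Kn\Bigr)m_n.
\]
This proves \eqref{EQ:MAX}. The product of the factors $1-K/n$ along
an arithmetic progression tends to $0$, so iteration yields
$\limsup m_n\le A+3\eps$.
\end{proof}

What remains is the closing argument of the small subgraph
conditioning method of Robinson and Wormald \cite{RW}, in the form
given by Janson \cite{Jan}. It is short enough in our case to be
written out.

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
(a) Since $\mu_i\le\lambda_i$, the function $w_k$ is bounded. By
Theorem \ref{THM:POISSON}, Lemma \ref{LEM:CYCLES} and \eqref{EQ:W},
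both $\|w_k(X)\|^2$ and $\langle L_n,w_k(X)\rangle$ tend to $A_k$,
where $X=(X_1,\dots,X_k)$. So Lemma \ref{LEM:SECOND} implies that
\[
\limsup_{n\to\infty}\|L_n-w_k(X)\|^2\le A-A_k.
\]
The probability $p_n$ that a pairing is simple tends to
$p=\exp(-\lambda_1-\lambda_2)$. On simple pairings we have
$\Lambda_n=p_nL_n$ and $\Phi_k=p\,w_k(X)$. Therefore
\[
\limsup_{n\to\infty}\E\bigl(\Lambda_n(R_n)-\Phi_k(R_n)\bigr)^2\le p\,(A-A_k),
\]
and the right side tends to $0$ as $k\to\infty$.

(b) We have $\E\Lambda_n(R_n)^2=p_nm_n=O(1)$. For $i\ge3$, put
$\delta_i=-(d-1)^{2-i}$. Then $-1/2\le\delta_i<0$ and
$\sum\lambda_i\delta_i^2<\infty$. The logarithm of the $k$-th partial
product of $\Phi$ is
\[
\sum_{i=3}^k(Z_i-\lambda_i)\ln(1+\delta_i)
+\sum_{i=3}^k\lambda_i\bigl(\ln(1+\delta_i)-\delta_i\bigr).
\]
The first series has independent centered terms with summable
variances, and the second converges absolutely. So with probability
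$1$ the product converges to a positive limit. By Theorem
\ref{THM:POISSON}, $\Phi_k(R_n)$ tends in distribution to the $k$-th
partial product. Together with (a), this proves (b).

(c) For every graph property $\PP$ and every $t>0$,
\begin{align}
\Pr(G_n\notin\PP)&\le\bigl(\E\Lambda_n(R_n)^2\bigr)^{1/2}\,
\Pr(R_n\notin\PP)^{1/2},\label{EQ:TRANSFER}\\
\Pr(R_n\notin\PP)&\le\Pr\bigl(\Lambda_n(R_n)\le t\bigr)
+\frac1t\,\Pr(G_n\notin\PP).\nonumber
\end{align}
By (b), the first inequality gives one direction of contiguity. The
second gives the other, because
$\limsup_n\Pr(\Lambda_n(R_n)\le t)\le\Pr(\Phi\le t)$, which tends to
$0$ with $t$.
\end{proof}

\section{Growth from a prescribed graph}

Whatever the seed is, the known asymptotic properties of $R_n$ now
carry over to $G_n$. Here are some that matter for a network.

\begin{corollary}
Let $d\ge3$ and $\eps>0$, and fix any seed. With probability tending
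to $1$, the graph $G_n$ is Hamiltonian and $d$-connected, its diameter
is $(1+o(1))\log_{d-1}n$, and all its adjacency eigenvalues except the
largest have absolute value at most $2\sqrt{d-1}+\eps$.
\end{corollary}

\begin{proof}
For $R_n$ these four statements are theorems of Robinson and Wormald
\cite{RW}, Wormald \cite{Wor}, Bollob\'as and Fernandez de la Vega
\cite{BF}, and Friedman \cite{Fri}, respectively. Apply Theorem
\ref{THM:MAIN}(c).
\end{proof}

This extends the connectivity result of \cite{Gao} to odd degrees, and
supplies the exact constant in the diameter bound of \cite{GSW}.
Inequality \eqref{EQ:TRANSFER} also transfers error probabilities. For
instance, a property that fails with exponentially small probability
for $R_n$ does so for $G_n$ as well.

The seed need not be connected, and pegging may be unable to produce
some regular graphs from it. In the limit, however, the choice of the
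seed makes no difference.

\begin{corollary}
Let $G_n$ and $G_n'$ be grown from any two simple $d$-regular seeds.

\smallskip

{\rm(a)} The total variation distance between the isomorphism types of
$G_n$ and $G_n'$ tends to $0$.

\smallskip

{\rm(b)} The total variation distance between the isomorphism types of
$G_n$ and $R_n$ tends to $\frac12\E|\Phi-1|$.

\smallskip

{\rm(c)} All but a fraction $o(1)$ of the $d$-regular graphs on $[n]$
can be obtained, up to isomorphism, by pegging from the given seed.
\end{corollary}

\begin{proof}
The distance in (a) is $\frac12\E|\Lambda_n(R_n)-\Lambda_n'(R_n)|$,
where $\Lambda_n'$ is the likelihood ratio for the second seed. By
Theorem \ref{THM:MAIN}(a), both ratios are approximated by the same
functions $\Phi_k$. The distance in (b) is
$\frac12\E|\Lambda_n(R_n)-1|$, and its limit is given by Theorem
\ref{THM:MAIN}(b), since boundedness in $L_2$ implies uniform
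integrability. Finally, the exceptional fraction in (c) is
$\Pr(\Lambda_n(R_n)=0)$, and its upper limit is at most
$\Pr(\Phi=0)=0$.
\end{proof}

\end{document}
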